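\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ques}{Question}
\newcommand{\R}{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}

\title[Irreducible Dupin hypersurfaces]{Principal Curvatures and Multiplicities of Irreducible Dupin Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C40, 53C42, 53A40.}
\keywords{Dupin hypersurface, austere hypersurface, irreducibility, multiplicity.}

\begin{document}

\begin{abstract}
Ge and Zhou answered a question of Thorbergsson by finding three austere irreducible proper Dupin hypersurfaces with $5$ distinct principal curvatures. We construct irreducible and weakly irreducible proper Dupin hypersurfaces with any number $g\geq3$ of distinct principal curvatures, and austere ones whenever $4\nmid g$. We also realize every list of multiplicities $m_1,\dots,m_g\leq g-3$ by an irreducible example. In the opposite direction, we prove that irreducibility forces $m_i\leq g-3+\frac{g-2}{2}\sum_{j\neq i}m_j$. This bound is sharp for every $g$, and we determine the multiplicities that attain it.
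\end{abstract}

\maketitle

\section{Introduction}
A connected oriented hypersurface $M^n$ of the unit sphere $S^{n+1}$ is called proper Dupin if the number $g$ of its distinct principal curvatures $\kappa_1,\dots,\kappa_g$ is constant and each $\kappa_i$ is constant along its principal distribution $T_i$. Isoparametric hypersurfaces are the basic examples. Compact proper Dupin hypersurfaces obey the same numerical restrictions as they do: $g\in\{1,2,3,4,6\}$ by Thorbergsson \cite{Th83}, and the multiplicities $m_i=\dim T_i$ are those of an isoparametric hypersurface (see Grove-Halperin \cite{GH} and Stolz \cite{Stolz}).

Locally there is no restriction. Pinkall \cite{Pi85} realized every list $m_1,\dots,m_g$ by repeatedly forming cylinders, cones, tubes and hypersurfaces of revolution. A Dupin hypersurface that is locally Lie equivalent to the result of such a construction is called reducible. Cecil-Jensen \cite{CJ} proved that an irreducible one with $g=3$ is Lie equivalent to an isoparametric hypersurface, so that $m_1=m_2=m_3\in\{1,2,4,8\}$. Thorbergsson \cite{Th00} then asked whether irreducibility always implies the restrictions of the compact case.

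Dajczer-Florit-Tojeiro \cite{DFT} proposed a second notion: $M$ is weakly reducible if some conullity $T_i^\perp$ is integrable, and weakly irreducible otherwise. If all conullities are integrable, $M$ is holonomic. They generated all holonomic Dupin hypersurfaces by Ribaucour transformations. As explained in \cite{GZ}, the counterexamples to Thorbergsson's question claimed in \cite{DFT} refer to a narrower meaning of reducibility.

The question was settled by Ge-Zhou \cite{GZ} (see also their survey \cite{GZ24}). They found three irreducible examples with $g=5$ and multiplicities $d,d,d,d,2d+1$, where $d=1,2,4$, and showed that the first is weakly irreducible. These examples are austere in the sense of Harvey-Lawson \cite{HL}, that is, their principal curvatures, counted with multiplicity, are symmetric about $0$. This leads to the following problem.

\begin{ques}
Which numbers $g$ and which multiplicities occur for irreducible proper Dupin hypersurfaces? Does Pinkall's existence theorem remain true for them?
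\end{ques}

We show that \emph{every} $g\geq3$ occurs for a hypersurface that is both irreducible and weakly irreducible, and that it can be taken austere if $4\nmid g$ (Theorem \ref{allg}). The examples are listed in Table \ref{tab}. For $g\geq4$ all of them violate the restrictions of the compact case.

\begin{table}[ht!]\small
\caption{Irreducible and weakly irreducible examples}\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Construction & $g$ & Multiplicities & Austere\\
\hline
Type $A_r$, $d=1,2,4$ & $r+1\geq3$ & $d,\dots,d,\ r-2+d\binom r2$ & if $g=3$\\
\hline
Type $D_r$, $d=1,2$ & $2r-1\geq5$ & $d,\dots,d,\ r-2+2d\binom{r-1}2$ & yes\\
\hline
Clifford lifts & $4s+2\geq6$ & $1,\dots,1,k,k$ (infinitely many $k$) & yes\\
\hline
\end{tabular}
\end{table}

The multiplicities can also be prescribed. Every list with $\max m_i\leq g-3$ is realized by an irreducible hypersurface (Theorem \ref{presc}), and this range is exact in the holonomic case (Corollary \ref{holo}). If $g\geq2\max m_i+9$, the list is realized, up to order, by a hypersurface that is weakly irreducible as well (Theorem \ref{prescweak}).

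Nevertheless, the irreducible version of Pinkall's theorem fails for every $g\geq 3$. We prove that all irreducible proper Dupin hypersurfaces with $g\geq3$ satisfy
\begin{equation}\label{main}
m_i\leq g-3+\frac{g-2}{2}\sum_{j\neq i}m_j,\qquad 1\leq i\leq g
\end{equation}
(Theorem \ref{bound}). For $g=3$ this says exactly that $m_1=m_2=m_3$, so it extends that conclusion of Cecil-Jensen to all $g$. For $g\geq4$ equality occurs precisely for the multiplicities in the first row of Table \ref{tab} (Theorem \ref{equality}). The closest earlier estimates are Kuiper's codimension bound for compact tight submanifolds \cite{Kuiper} and the bound in \cite{DFT} for the conformal codimension of Dupin submanifolds with flat normal bundle. We need neither compactness nor flatness.

Two problems are not settled here. We do not know whether austere examples exist for $g=8,12,16,\dots$ (for $g=4$ there are isoparametric ones). We also do not classify the realizable lists that satisfy \eqref{main} and have an entry larger than $g-3$.

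Section \ref{sec-pre} collects the criteria for irreducibility. The examples of Table \ref{tab} are constructed in Section \ref{sec-ex}, and those with prescribed multiplicities in Section \ref{sec-presc}. Section \ref{sec-bound} is devoted to \eqref{main}.

\section{Preliminaries}\label{sec-pre}
Let $M^n\subset S^{n+1}$ be proper Dupin, with position vector $x$, unit normal $\xi$ and shape operator $A=-d\xi$. By the Codazzi equation, $C(w,u,v):=\<(\nabla_wA)u,v\>$ is totally symmetric. For sections $u$ of $T_j$ and $v$ of $T_l$ we have
\begin{equation}\label{codazzi}
C(w,u,v)=(w\kappa_j)\<u,v\>+(\kappa_j-\kappa_l)\<\nabla_wu,v\>.
\end{equation}
Hence, if $X\in T_i$ and $j,l\neq i$, then
$$\<[u,v],X\>=\frac{\kappa_j-\kappa_l}{(\kappa_j-\kappa_i)(\kappa_l-\kappa_i)}\,C(X,u,v).$$
This gives the following known fact.

\begin{lem}\label{conull}
$T_i^\perp$ is integrable if and only if $C(T_i,T_j,T_l)=0$ for all distinct $j,l\neq i$.
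\end{lem}

Let $\R^{n+2,2}=\R\oplus\R^{n+2}\oplus\R$, with the first and last summands timelike. The point sphere and the curvature spheres of $M$ are represented by the null vectors
$$Y=(1,x,0),\qquad K_i=(\kappa_i,\kappa_ix+\xi,1).$$

\begin{thm}[{\cite[Theorem 5.12]{Cecil}}]\label{crit}
$M$ is reducible if and only if, for some $i$, a fixed $2$-dimensional subspace of $\R^{n+2,2}$ is orthogonal to $K_i(x)$ for all $x\in M$.
\end{thm}

Proper Dupin hypersurfaces are real analytic \cite{CCJa}. Thus $M$ is reducible as soon as a nonempty open subset of it is \cite{CCJ}.

Now fix $i$, and write $K=K_i$ and $\Lambda=(\kappa_i-A)|_{T_i^\perp}$. Since
$$dK(u)=(u\kappa_i)Y+(0,\kappa_iu-Au,0),$$
the map $K$ descends to a spacelike immersion of a local leaf space $B$ of $T_i$ into $\R^{n+2,2}$. At a point $x$ of a leaf $b$ we identify $T_bB$ with $T_i^\perp(x)$. The induced metric is then $h(u,v)=\<\Lambda u,\Lambda v\>$.

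Let $N=N_b$ be the space of normal vectors of this immersion that are orthogonal to $K$. It has dimension $m_i+3$, its radical is $\R K$, and $N/\R K$ is Lorentzian. Identifying $X\in T_i$ with $(0,X,0)$, we have a hyperplane
$$H_x:=N\cap Y(x)^\perp=\R K\oplus\R Y(x)\oplus T_i(x).$$
The shape operators of the immersion are given by $h(S_\eta u,v)=-\<d\eta(u),dK(v)\>$. Together with \eqref{codazzi}, this yields
\begin{equation}\label{shape}
S_K=-I,\qquad S_Y=-\Lambda^{-1},\qquad h(S_Xu,v)=-C(X,u,v)\quad(X\in T_i).
\end{equation}

\begin{lem}\label{suff}
Suppose that at some point $x$, for each $i$ and each nonzero $X\in T_i$, there are distinct $j,l\neq i$ with $C(X,T_j,T_l)\neq0$. Then $M$ is irreducible and weakly irreducible.
\end{lem}
\begin{proof}
Weak irreducibility follows from Lemma \ref{conull}. The hypothesis implies $g\geq3$, so by \eqref{shape} the map $\eta\mapsto S_\eta$ is injective on $H_x$. A fixed plane orthogonal to $K_i$ would lie in $N$, would have vanishing shape operators, and would meet $H_x$ nontrivially. Hence Theorem \ref{crit} gives irreducibility.
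\end{proof}

\section{Irreducible proper Dupin hypersurfaces for every $g\geq3$}\label{sec-ex}
\subsection{Examples of types $A_r$ and $D_r$}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of one of the following simple real Lie algebras, and let $\mathfrak a\subset\mathfrak p$ be maximal abelian. In each case all restricted roots have the same multiplicity $d$, and we single out a unit vector $\omega\in\mathfrak a$.
\begin{itemize}
\item Type $A_r$, $r\geq2$. Here $\mathfrak g=\mathfrak{sl}(r+1,\mathbb F)$ with $\mathbb F=\R,\mathbb C,\mathbb H$, and $d=1,2,4$. We have $\mathfrak a=\{(a_0,\dots,a_r):\sum a_j=0\}$, the roots are $a_j-a_l$, and $\omega$ is a positive multiple of $(r,-1,\dots,-1)$.
\item Type $D_r$, $r\geq3$. Here $\mathfrak g=\mathfrak{so}(r,r)$ or $\mathfrak{so}(2r,\mathbb C)$, and $d=1,2$. We have $\mathfrak a=\{(a_0,\dots,a_{r-1})\}$, the roots are $\pm a_j\pm a_l$, and $\omega=(1,0,\dots,0)$.
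\end{itemize}
The compact connected group $G$ generated by $\operatorname{ad}\mathfrak k$ acts irreducibly on $\mathfrak p$. Write $\mathfrak p=\mathfrak a\oplus\sum_{\alpha>0}\mathfrak p_\alpha$ and $\mathfrak k=\mathfrak k_0\oplus\sum_{\alpha>0}\mathfrak k_\alpha$. There are isomorphisms $Z\mapsto\hat Z$ from $\mathfrak k_\alpha$ to $\mathfrak p_\alpha$ with $[Z,a]=\alpha(a)\hat Z$ for $a\in\mathfrak a$.

The hyperplane $\omega^\perp=\{a_0=0\}$ of $\mathfrak a$ is not a wall. Let $\Omega$ be a nonempty connected open subset of its unit sphere, contained in an open Weyl chamber. Then $M:=G\cdot\Omega$ is a connected embedded hypersurface of the unit sphere of $\mathfrak p$, with unit normal $k\omega$ at $ka$ for $k\in G$, $a\in\Omega$.

\begin{prop}\label{orbits}
$M$ is an irreducible and weakly irreducible proper Dupin hypersurface, with $g$ and multiplicities as in Table \ref{tab}. It is austere in types $A_2$ and $D_r$.
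\end{prop}
\begin{proof}
At $ka$ the shape operator is $-\alpha(\omega)/\alpha(a)$ on $k\mathfrak p_\alpha$ and $0$ on $kT_a\Omega$. So the nonzero principal curvatures are
$$\sqrt{\tfrac{r+1}{r}}\,\frac1{a_j}\quad(1\leq j\leq r)\qquad\mbox{or}\qquad\pm\frac1{a_j}\quad(1\leq j\leq r-1),$$
according to the type. They are distinct because $a$ is regular, and each has multiplicity $d$. The multiplicity of $0$ is $\dim\Omega=r-2$ plus $d$ times the number of positive roots vanishing on $\omega$. The nonzero principal curvatures are constant on the orbits, and their distributions are tangent to the orbits. Thus $M$ is proper Dupin. The assertion on austerity is read off from the list.

Suppose that $(s,v,t)$ is orthogonal to $K_i$ on $M$, and fix $a\in\Omega$. Then
$$\<v,k(\kappa_i(a)a+\omega)\>=s\kappa_i(a)+t\quad\mbox{for all }k\in G.$$
Averaging over $G$ gives $s\kappa_i(a)+t=0$, and then $v=0$ because the action is irreducible. Such vectors $(s,v,t)$ lie on a line, so $M$ is irreducible by Theorem \ref{crit}.

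Every root $\alpha$ is a sum $\beta+\gamma$ of two roots. In these algebras the bracket of the root spaces of $\beta$ and $\gamma$ is the root space of $\alpha$. Hence $[\mathfrak k_\beta,\mathfrak k_\gamma]$ has a nonzero component in $\mathfrak k_\alpha$, where $\mathfrak k_{-\alpha}=\mathfrak k_\alpha$. If $\kappa_i\neq0$, take the root $\alpha$ with $T_i=k\mathfrak p_\alpha$. If $\kappa_i=0$, take $\beta=a_1-a_0$ and $\gamma=a_0-a_2$. In both cases the left-invariant fields of $\mathfrak k_\beta$ and $\mathfrak k_\gamma$ belong to the pullback of $T_i^\perp$ to $G\times\Omega$, while some bracket of them does not. Thus $T_i^\perp$ is not integrable.
\end{proof}

\begin{rem}
$M$ is part of the tube of radius $\pi/2$ over the taut orbit $G\cdot\omega$, so the Dupin property is also an instance of Pinkall's results \cite{Pi86}. In type $A_r$ this orbit is the Veronese embedding of $\mathbb FP^r$. In type $D_r$ it is one of the austere orbits of Ikawa-Sakai-Tasaki \cite{IST}, and $M$ lies on the cone $\det=0$ or $\operatorname{Pf}=0$, which is known to be minimal (cf. \cite{BCH,Koz}). Type $D_3$ gives open parts of the real and complex examples of \cite{GZ}.
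\end{rem}

\subsection{Clifford lifts}
Miyaoka-Ozawa \cite{MO} doubled the number of principal curvatures by taking preimages under the Hopf map $S^7\to S^4$. We apply their idea to the quadratic map of a Clifford system \cite{FKM,Rad}, for which the target can have any dimension.

Let $\Sigma\subset S^q$ be a small piece of an austere proper Dupin hypersurface with $2s+1\geq3$ distinct principal curvatures. Its cone $\Gamma\subset\R^{q+1}\setminus\{0\}$ is austere and proper Dupin, with $2s$ distinct nonzero principal curvatures. Let $\rho$ be the signed distance to $\Gamma$ on a conical neighborhood. Let $\nu=\operatorname{grad}\rho$, $R$ and $C^\Gamma$ be the unit normal, shape operator and cubic form of $\Gamma$. Setting $R\nu=0$, we have $D^2\rho=-R$ along $\Gamma$, and $D^3\rho=-C^\Gamma$ on $T\Gamma$.

Choose a Clifford system on $\R^{2l}$ with $l\geq2q$. This is a linear map $z\mapsto P_z$ from $\R^{q+1}$ to the symmetric operators on $\R^{2l}$ with $P_z^2=|z|^2I$, and it exists for infinitely many $l$. Define $\pi:\R^{2l}\to\R^{q+1}$ by $\<\pi(x),z\>=\<P_zx,x\>$. For unit vectors $z,x$ with $P_zx=x$ we have $\pi(x)=z$. So $\pi^{-1}(\Gamma)\cap S^{2l-1}$ is nonempty. Let $\widetilde\Sigma$ be one of its components.

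\begin{prop}\label{lift}
$\widetilde\Sigma$ is an austere, irreducible and weakly irreducible proper Dupin hypersurface of $S^{2l-1}$ with $4s+2$ distinct principal curvatures.
\end{prop}
\begin{proof}
The function $f=\frac12\rho\circ\pi$ is homogeneous of degree $2$, and $\operatorname{grad}f=P_\nu x$ has length $|x|$. Hence $\widetilde\Sigma$ is a hypersurface with unit normal $\xi=P_\nu x$ and shape operator
$$AX=-P_\nu X+P_{R\pi_*X}\,x,\qquad\mbox{where }\<\pi_*X,z\>=2\<P_zx,X\>.$$
Let $\{e_a\}$ be an orthonormal basis of the image of $R$ at $\pi(x)$ with $Re_a=\lambda_ae_a$. Put $P_a=P_{e_a}$, $u_a=P_ax$ and $w_a=P_\nu u_a$. We have $\pi(x)\perp\nu,e_a$, and $P_zP_{z'}P_{z''}$ is skew-symmetric for mutually orthogonal $z,z',z''$. It follows that the vectors $x,\xi,u_a,w_a$ are orthonormal, and that $\pi_*u_a=2e_a$ and $\pi_*w_a=0$. Therefore
$$Au_a=2\lambda_au_a-w_a,\qquad Aw_a=-u_a,$$
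and $A=-P_\nu$ on the orthogonal complement of all these vectors.

Thus $\pm1$ are principal curvatures, and their principal spaces $T_\pm$ both have dimension $l-1-\operatorname{rank}R>l/2$. The other principal curvatures are the roots $\mu$ of $\mu-\mu^{-1}=2\lambda_a$, with principal vectors $\mu u_a-w_a$. This gives $4s+2$ distinct values, symmetric about $0$ with multiplicities. As $\pi_*(\mu u_a-w_a)=2\mu e_a$ and $e_a\lambda_a=0$, the hypersurface is proper Dupin.

The forms $D^2f(x,\cdot)=\<\xi,\cdot\>$ and $D^2f(\xi,\cdot)=\<x,\cdot\>$ vanish on $T\widetilde\Sigma$. Hence $C=-D^3f$ there, that is,
$$C(X,X',X'')=\tfrac12C^\Gamma(\pi_*X,\pi_*X',\pi_*X'')+\sum_{\rm cyclic}\<P_{R\pi_*X}X',X''\>.$$
If tangent vectors $X,X'$ are orthogonal to all $u_b$, then $\pi_*X,\pi_*X'\in\ker R$. Applying \eqref{codazzi} to $\Gamma$, we see that the first term vanishes, and so
\begin{equation}\label{cubic}
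C(X,X',u_a)=2\lambda_a\<P_aX,X'\>,\qquad C(X,X',w_a)=0.
\end{equation}

We now check the hypothesis of Lemma \ref{suff}. After a change of the basis $\{e_a\}$, a nonzero principal vector for $\mu\neq\pm1$ is a multiple of $\mu u_a-w_a$. The spaces $P_aT_+$ and $T_-$ lie in the same $l$-dimensional eigenspace of $P_\nu$, so they meet nontrivially. By \eqref{cubic}, $C(\mu u_a-w_a,T_+,T_-)\neq0$.

Next let $X\in T_+$, and suppose that $C(X,\cdot,\cdot)$ vanishes on every pair of distinct principal spaces other than $T_+$. By \eqref{codazzi} it is a multiple of the metric on each of these spaces. So, for a fixed $a$, \eqref{cubic} shows that $P_aX$ is orthogonal to $T_-$ and to $w_b$ for $b\neq a$. Also $\<P_aX,w_a\>=-\<X,\xi\>=0$ and $\<P_aX,x\>=\<X,u_a\>=0$. Since $P_aX$ lies in the eigenspace of $P_\nu$ containing $T_-$, it is orthogonal to $T_+$, to all $u_b=P_\nu w_b$, and to $\xi=P_\nu x$ as well. Hence $X=0$. The same argument applies to $T_-$.
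\end{proof}

The types $A_2$ and $D_r$ provide an admissible $\Sigma$ for every $s\geq1$. Propositions \ref{orbits} and \ref{lift} therefore prove our first main result.

\begin{thm}\label{allg}
For every $g\geq3$ there is an irreducible and weakly irreducible proper Dupin hypersurface of a unit sphere with $g$ distinct principal curvatures. If $4\nmid g$, it can be chosen austere.
\end{thm}

\section{Examples with prescribed multiplicities}\label{sec-presc}
\subsection{Dupin systems}
In order to form products, we allow more than two timelike directions.

\begin{defn}
A Dupin system of rank $r$ on a manifold $M^n$ consists of a smooth family $\Pi(x)$ of totally isotropic $r$-dimensional subspaces of $\R^{n+r,r}$, a splitting $TM=T_1\oplus\dots\oplus T_g$, an isomorphism $\theta:TM\to\Pi^\perp/\Pi$ making the $\theta(T_j)$ mutually orthogonal, and sections $\ell_1,\dots,\ell_g$ of $\Pi^*$. At each point the $\ell_j$ are required to be pairwise linearly independent and to span $\Pi^*$. For $X\in T_j$ and every section $\sigma$ of $\Pi$ we require:
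\begin{itemize}
\item[(D1)] $X\sigma$ lies in $\Pi^\perp$, and its class modulo $\Pi$ is $\ell_j(\sigma)\theta(X)$;
\item[(D2)] if $\sigma$ is a section of $\ker\ell_j$, then $X\sigma\in\ker\ell_j$.
\end{itemize}
\end{defn}

The sphere $S^m$ carries the system $\Pi(y)=\R(1,y)$ of rank one, with $g=1$. Direct sums give systems on products, and both $r$ and $g$ are additive.

A proper Dupin hypersurface with $g\geq2$ gives the system of rank two
$$\Pi=\{(s,sx+t\xi,t):s,t\in\R\},\qquad\ell_j=s-\kappa_jt.$$
Conversely, every totally isotropic plane has a unique basis $(1,x,0)$, $(0,\xi,1)$. Given a system of rank two, Witt's theorem lets us move any chosen basis of $\Pi(x_0)$ to this form by an element of $\operatorname{O}(n+2,2)$. If no $\ell_j$ vanishes on the first vector, then (D1) says that $x$ is an immersion near $x_0$ with unit normal $\xi$ and principal distributions $T_j$, and (D2) is the Dupin condition.

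\begin{lem}\label{reduce}
Let $W\subset\R^{n+r,r}$ be totally isotropic of dimension $k$, with $W\cap\Pi(x_0)^\perp=0$, and put $\Pi'=\Pi\cap W^\perp$. Suppose that near $x_0$ the forms $\ell_j|_{\Pi'}$ are nonzero, and that their partition into proportionality classes does not depend on the point. Then, near $x_0$, the image of $\Pi'$ in $W^\perp/W$ is a Dupin system of rank $r-k$. Its distributions are the sums of the $T_j$ over the classes.
\end{lem}
\begin{proof}
Near $x_0$ we have $\dim\Pi'=r-k$, $\Pi'\cap W=0$ and $\Pi+W^\perp=\R^{n+r,r}$. So the inclusion induces an isometry $(\Pi^\perp\cap W^\perp)/\Pi'\cong\Pi^\perp/\Pi$. The space $\Pi^\perp\cap W^\perp$ injects into $W^\perp/W\cong\R^{n+r-k,r-k}$, and by dimension its image is the orthogonal space of $\Pi'$. Derivatives of sections of $\Pi'$ stay in $W^\perp$. Hence (D1) and (D2) are inherited, once $\ell_j$ and $\theta|_{T_j}$ are rescaled so that proportional forms become equal.
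\end{proof}

\subsection{Irreducibility}
The main point is that a suitable $W$ makes the result irreducible.

\begin{prop}\label{realize}
Let $M^n$ carry a Dupin system of rank $r$ with $1\leq\dim T_j\leq r-3$ for all $j$. Then every $x_0\in M$ has a neighborhood that embeds in $S^{n+1}$ as an irreducible proper Dupin hypersurface with principal distributions $T_1,\dots,T_g$.
\end{prop}
\begin{proof}
Note that $g\geq r\geq4$. Write $\R^{n+r,r}=\Pi_0\oplus E\oplus\Pi_0^*$, where $\Pi_0=\Pi(x_0)$, the space $\Pi_0^*$ is totally isotropic and dual to $\Pi_0$, and $E$ is orthogonal to both. We identify $E$ with $T_{x_0}M$ by $\theta$. Choose a plane $L\subset\Pi_0$ on which the $\ell_j$ remain pairwise independent, and nonzero vectors $k_i\in L\cap\ker\ell_i$.

For each $j$ fix a curve $\gamma_j$ through $x_0$ whose initial velocity is a unit vector of $T_j$. For $i\neq j$ let $\sigma_{ij}(t)$ be a section of $\Pi$ along $\gamma_j$ with $\sigma_{ij}(0)=k_i$. Set
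$$U_i:=\{v\in\Pi_0\oplus T_i:\ \<v,\sigma_{ij}''(0)\>=0\mbox{ for all }j\neq i\}.$$
Two choices of $\sigma_{ij}$ differ by $t\tau(t)$ for a section $\tau$ of $\Pi$, and $\tau'(0)\in\Pi_0\oplus T_j$. So $U_i$ does not depend on these choices. For $y\in\Pi_0$, (D1) gives $\<y,\sigma_{ij}''(0)\>=-\ell_j(k_i)\ell_j(y)$. Therefore
$$U_i\cap\Pi_0=\bigcap_{j\neq i}\ker\ell_j.$$
This space has dimension at most one and meets $L$ trivially. Hence
$$\dim U_i\leq\dim T_i+1\leq\dim(\Pi_0/L),$$
and the injection $U_i\cap\Pi_0\to\Pi_0/L$ extends to an injective linear map $\psi_i:U_i\to\Pi_0/L$. For $y+X\in U_i$, the class $\psi_i(y+X)-y$ depends only on $X\in T_i$. Since $E=\bigoplus T_i$, there is a single linear map $\Psi:E\to\Pi_0$ with $\psi_i(y+X)\equiv y+\Psi X \pmod L$ for all $i$.

Let $\Psi^*:\Pi_0^*\to E$ be the adjoint, and define
$$W:=\{z+\Psi^*z-\tfrac12\Psi\Psi^*z:\ z\in\Pi_0^*,\ z\perp L\}.$$
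Then $W$ is totally isotropic of dimension $r-2$, and $W\cap\Pi_0^\perp=0$. A vector $y+X\in\Pi_0\oplus E$ is orthogonal to $W$ exactly when $y+\Psi X\in L$. Thus
$$\Pi_0\cap W^\perp=L,\qquad U_i\cap W^\perp=0.$$
Lemma \ref{reduce} now gives a proper Dupin hypersurface with principal distributions $T_j$. Its curvature sphere $K_i$ is represented by a section of $\ker\ell_i\cap W^\perp$ with value $k_i$ at $x_0$.

Suppose that a fixed plane in $W^\perp/W$ is orthogonal to $K_i$. This plane contains a nonzero class orthogonal to $L$. By the proof of Lemma \ref{reduce}, the class has a representative $v\in\Pi_0^\perp\cap W^\perp$. Differentiating $\<v,K_i\>=0$ along each $T_j$, $j\neq i$, gives $v\in\Pi_0\oplus T_i$. Differentiating twice along each $\gamma_j$ then gives $v\in U_i$. So $v=0$, a contradiction, and Theorem \ref{crit} completes the proof.
\end{proof}

\begin{thm}\label{presc}
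Let $m_1,\dots,m_g$ be positive integers, none larger than $g-3$. Then there is an irreducible holonomic proper Dupin hypersurface whose principal curvatures $\kappa_1<\dots<\kappa_g$ have multiplicities $m_1,\dots,m_g$.
\end{thm}
\begin{proof}
Apply Proposition \ref{realize} to $S^{m_1}\times\dots\times S^{m_g}$, which has rank $g$. Here the $\ell_j$ are coordinates on $\Pi_0$, so we may take $L=\{(s-jt)_{j=1}^g:s,t\in\R\}$. The corresponding basis of $L$ gives $\kappa_j(x_0)=j$.
\end{proof}

\subsection{Weak irreducibility}
To make the conullities non-integrable, we use isoparametric factors.

\begin{thm}\label{prescweak}
Let $m_1,\dots,m_g$ be positive integers with maximum $m$, and let $g\geq2m+9$. Then, in some order, they are the multiplicities of an irreducible and weakly irreducible proper Dupin hypersurface.
\end{thm}
\begin{proof}
We use Cartan's isoparametric hypersurfaces with multiplicities $(1,1,1)$ and $(2,2,2)$, and the isoparametric hypersurfaces with multiplicities $(1,c,1,c)$, which exist for all $c\geq1$ (see \cite{CR}). None of them has a conullity that is integrable on an open set, as noted in \cite{DFT}. Indeed, \eqref{codazzi} and Lemma \ref{conull} would make $T_i$ parallel, and the Gauss equation would give $1+\kappa_i\kappa_j=0$ for all $j\neq i$.

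Call a hypersurface of type $(1,c,1,c)$ a block. Its principal curvatures are $\cot\vartheta_j$ with $\vartheta_j=\vartheta_1+(j-1)\pi/4$. We can take $\ell_j=\<\cdot,p_j\>$ with the constant vectors $p_j=(-\sin\vartheta_j,0,\cos\vartheta_j)$. The vectors $p_1,p_3$, which we call the ends of the block, are orthogonal and have square $-1$. The forms $\ell_2,\ell_4$ are proportional to $\ell_1\pm\ell_3$.

Consider a product of $q$ blocks and some spheres. Attach one or two ends $p,p'$ to each sphere $S^k$, using each end at most once, as follows. For some $e<q$, let $e$ spheres join the first $e+1$ blocks in a chain. Attach each other sphere to a single end. Choose orthonormal $\epsilon,\epsilon'\in\R^{k+1}$ for each sphere, and let $W$ be spanned by all the corresponding vectors $p+\epsilon$ and $p'+\epsilon'$. Then $W$ is totally isotropic.

Work near a point where $\<y,\epsilon\>\<y,\epsilon'\>\neq0$ on each sphere. The equations of $\Pi'$ express the form of each attached end as a nonzero multiple of the form of its sphere. These equations are independent, and the forms of the spheres and of the unattached ends give a basis of $(\Pi')^*$. The forms $\ell_2,\ell_4$ of a block remain independent. Each involves exactly two basis elements, and different blocks involve different pairs. So no further proportionalities arise.

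Lemma \ref{reduce} gives a system of rank $2q-e$ with $4q-e$ distributions. A sphere $S^k$ with one or two ends contributes a distribution of dimension $k+1$ or $k+2$. The list of dimensions can therefore consist of
\begin{itemize}
\item any $q$ pairs of equal positive integers,
\item any $e$ integers $\geq3$, and
\item any $2q-2e$ positive integers.
\end{itemize}
Each new distribution contains exactly one principal distribution of some block, and the other three lie in its conullity. Hence no conullity is integrable on any open set. This remains true after taking products with Cartan's hypersurfaces. By Proposition \ref{realize}, it now suffices to obtain the given list with rank at least $m+3$.

Choose $e\in\{0,1,2,3\}$ with $4\mid g+e$. Any $t$ of the numbers $m_i$ contain at least $(t-m)/2$ disjoint equal pairs.

Suppose that at least three $m_i$ are $\geq3$. Set $e$ of them aside and let $q=(g+e)/4$. Then $q>e$, since $g\geq15$. The remaining numbers contain at least $(g-e-m)/2\geq q$ disjoint equal pairs. So the list is obtained with rank $(g-e)/2\geq m+3$.

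Otherwise at least $g-2$ of the $m_i$ equal $1$ or $2$. These contain at least $\lceil(g-6)/3\rceil\geq e$ disjoint constant triples, because $g\geq11$, and $g\geq13$ if $e=3$. Realize $e$ such triples by Cartan's hypersurfaces. The remaining $4q:=g-3e\geq2m$ numbers contain $q$ disjoint equal pairs, so they are realized by $q$ blocks with no joining spheres. The product has rank $2q+2e\geq g/2\geq m+3$.
\end{proof}

\section{Upper bound of the multiplicities}\label{sec-bound}
Throughout this section $M$ is an irreducible proper Dupin hypersurface with $g\geq3$. We fix $i$ and use the notation $K,B,N,H_x,S$ of Section \ref{sec-pre}.

As $x$ runs over a leaf, the vectors $sY(x)+tK$ with $s\neq0$ fill an open subset $\mathcal O$ of the smooth part of the null cone of $N$. The quadratic form of $N$ has rank $m_i+2\geq3$, so it is irreducible over $\mathbb C$. Consequently it divides every polynomial that vanishes on a nonempty open subset of $\mathcal O$. By \eqref{shape}, the eigenspaces of $S_{sY(x)+tK}$ are the $T_j(x)$, $j\neq i$.

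We first show that irreducibility can be detected at one point.

\begin{prop}\label{inj}
There is a point $x$ at which $\eta\mapsto S_\eta$ is injective on $H_x$.
\end{prop}
\begin{proof}
Let $\mathcal Z=\{\zeta\in N:S_\zeta=0\}$, and note that $K\notin\mathcal Z$. Suppose that $\dim\mathcal Z\leq1$ for some leaf. Since $\mathcal O$ spans $N$, a nonzero $\zeta\in\mathcal Z$ is not orthogonal to all $Y(x)$. So $\mathcal Z\cap H_x=0$ for some $x$, as required.

Otherwise we shrink $B$ so that $\mathcal Z$ is a smooth bundle of rank at least two. We will show that it is constant in $\R^{n+2,2}$. This makes an open subset of $M$ reducible, which is a contradiction.

Let $\operatorname{II}$ be the second fundamental form of $K:B\to\R^{n+2,2}$. For $\eta\in N$, the Codazzi equation shows that $c_\eta:=\<\nabla\operatorname{II},\eta\>$ is a symmetric trilinear form. We claim that
\begin{equation}\label{dupin}
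c_\eta(u,u,u)=0\quad\mbox{if $\eta\in\mathcal O$ and $u$ is an eigenvector of $S_\eta$.}
\end{equation}
Indeed, $u\in T_j(x)$ for some $j\neq i$, and $\eta$ is a combination of $K$ and $K_j(x)$. We have $c_K=0$, since $K$ is a parallel normal field with $S_K=-I$. Take a curve with initial velocity $u$ in the leaf of $T_j$ through $x$, and let $b(t)$ be its projection to $B$. Along $b(t)$ the vector $K_j$ is a constant normal vector, and $S_{K_j}b'=0$. Differentiating $\<\operatorname{II}(b',b'),K_j\>=0$ gives $c_{K_j}(u,u,u)=0$. This proves \eqref{dupin}.

For a section $\zeta$ of $\mathcal Z$ we have $d\zeta(u)=\nabla^\perp_u\zeta\in N$, and
\begin{equation}\label{prol}
c_\zeta(u,v,w)=-h(S_{d\zeta(u)}v,w).
\end{equation}
So $\mathcal Z$ is constant if $c_\zeta=0$ for all $\zeta\in\mathcal Z$. As $\mathcal Z$ injects into the Lorentzian space $N/\R K$ and has rank at least two, its non-null vectors are dense. It suffices to treat these.

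Suppose that $\<\zeta,\zeta\>\neq0$ and $c_\zeta\neq0$. Let $\tau>0$ be the maximum of $c_\zeta(u,u,u)$ on the unit sphere of $h$, attained at $u$. The first and second derivative tests give $c_\zeta(u,u,v)=0$ and $c_\zeta(u,v,v)\leq\tau/2$ for unit vectors $v\perp u$. By \eqref{prol}, $c_\zeta(u,\cdot,\cdot)$ is represented by $S_{\eta_0}$ for some $\eta_0\in N$. Thus $\tau$ is a \emph{simple} eigenvalue of $S_{\eta_0}$, with eigenvector $u$.

Put $a=a(\eta,t)=\operatorname{adj}(tI-S_\eta)u$, where $\operatorname{adj}$ is the adjugate, and consider the polynomials
$$F(\eta,t)=c_\eta(a,a,a),\qquad F_1(\eta,t)=c_\zeta(a,a,a).$$
If $t$ is an eigenvalue of $S_\eta$, then $a$ lies in its eigenspace. Since $S_\eta$ is diagonalizable, \eqref{dupin} gives the operator identity $F(\eta,S_\eta)=0$ on $\mathcal O$. This identity is polynomial in $\eta$, so it holds on the whole complex null cone.

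Because $S_\zeta=0$, we have $F(\eta+s\zeta,t)=F(\eta,t)+sF_1(\eta,t)$. For $\eta$ in a dense subset of $N$, the vector $\eta+s\zeta$ is null for two distinct $s\in\mathbb C$. Hence $F_1(\eta,S_\eta)=0$ for these $\eta$, and by continuity for all $\eta\in N$. In particular $F_1(\eta_0,\tau)=0$. But $a(\eta_0,\tau)$ is a nonzero multiple of $u$, since $\tau$ is simple. This contradicts $c_\zeta(u,u,u)=\tau>0$.
\end{proof}

\begin{thm}\label{bound}
The multiplicities of $M$ satisfy \eqref{main}. If $T_i^\perp$ is integrable, then $m_i\leq g-3$.
\end{thm}
\begin{proof}
Take $x$ as in Proposition \ref{inj}. Let $b_1>\dots>b_{g-1}$ be the eigenvalues of $S_Y$, with eigenspaces $V_j$ of dimension $d_j$. The $d_j$ are the multiplicities other than $m_i$. Write $S_\eta^{lj}:V_j\to V_l$ for the blocks of $S_\eta$. Let $H_0$ consist of those $\eta\in H_x$ for which $S_\eta$ acts as a scalar on each $V_j$. Then $K,Y\in H_0$, and $\dim H_0\leq g-1$ by injectivity.

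Choose a null vector $Y'\in N$ with $\<Y,Y'\>=1$ and $Y'\perp T_i$. For $X\in T_i$ and small $t$, the vector
$$\eta(t)=Y+tX-\tfrac12t^2|X|^2Y'$$
lies in $\mathcal O$. So the eigenvalues of $S_{\eta(t)}$ keep the multiplicities $d_j$. They are therefore smooth in $t$, and each unit vector $u\in V_j$ extends to a smooth eigenvector $u(t)$. At first order, the eigenvalue equation says that $S_X^{jj}$ is scalar and that the $V_l$-component of $u'(0)$ is $S_X^{lj}u/(b_j-b_l)$ for $l\neq j$. At second order it gives
\begin{equation}\label{pert}
\sum_{l\neq j}\frac{|S_X^{lj}u|_h^2}{b_j-b_l}=\beta_j(X)+\tfrac12|X|^2h(S_{Y'}u,u),
\end{equation}
where $\beta_j(X)$, the coefficient of $t^2$ in the eigenvalue, does not depend on $u$.

Let $u_j\in V_j$ be a unit vector maximizing $h(S_{Y'}u,u)$. It maximizes the left side of \eqref{pert} for every $X$ at once. Suppose that
\begin{equation}\label{cond}
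S_X^{lj}u_j=0\quad\mbox{for all }j<l.
\end{equation}
For $j=1$ all terms on the left of \eqref{pert} are nonnegative, and the maximum of their sum is $0$. Hence $S_X^{l1}=0$, and by symmetry $S_X^{1l}=0$, for all $l>1$. The same argument now applies to $j=2,3,\dots$ in turn, and we obtain $X\in H_0$.

The conditions \eqref{cond} are $\sum_{j<l}d_l$ linear equations for $X$. Thus $\dim(H_x/H_0)\leq\sum_{j<l}d_l$. Starting from the smallest eigenvalue and using minimizing vectors, we get likewise $\dim(H_x/H_0)\leq\sum_{j<l}d_j$. Taking the average,
\begin{equation}\label{count}
m_i+2=\dim H_0+\dim(H_x/H_0)\leq g-1+\frac12\sum_{j<l}(d_j+d_l),
\end{equation}
which is \eqref{main}. If $T_i^\perp$ is integrable, then $H_0=H_x$ by Lemma \ref{conull} and \eqref{shape}, so $m_i+2\leq g-1$.
\end{proof}

Combining this with Theorem \ref{presc} settles the holonomic case.

\begin{cor}\label{holo}
Let $g\geq3$. An irreducible holonomic proper Dupin hypersurface with multiplicities $m_1,\dots,m_g$ exists if and only if $\max m_i\leq g-3$.
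\end{cor}

It remains to discuss equality in \eqref{main}. For $g=3$ it always holds.

\begin{thm}\label{equality}
Let $g\geq4$. If equality holds in \eqref{main} for some $i$, then there is $d\in\{1,2,4\}$ such that
$$m_j=d\quad(j\neq i),\qquad m_i=g-3+d\binom{g-1}{2}.$$
All three cases occur for every $g$.
\end{thm}
\begin{proof}
The examples of type $A_{g-1}$ have these multiplicities. Conversely, assume equality and keep the notation of the last proof. By \eqref{count}, $\dim H_0=g-1$ at $x$ and at all nearby points of its leaf. So $\mathcal S:=\{S_\eta:\eta\in N\}$ contains the spectral projections of $S_\eta$, and hence $S_\eta^2$, for all $\eta$ in an open subset of $\mathcal O$. It follows that there is a fixed operator $R_0$ with
$$S_\eta^2\equiv\<\eta,\eta\>R_0\pmod{\mathcal S}\qquad\mbox{for all }\eta\in N.$$
As $\dim H_0\geq3$, there is a nonzero $X\in H_0\cap T_i$. Then $S_X^2\in\mathcal S$, so $R_0\in\mathcal S$. Thus $\mathcal S$ is a Jordan algebra of symmetric operators.

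The algebra $\mathcal S$ contains the projections $E_j$ onto $V_j$, so it has the Peirce decomposition $\mathcal S=\bigoplus_{j\leq l}\mathcal S_{jl}$ into blocks. The image of $H_x$ has codimension at most one in $\mathcal S$, and its elements have scalar diagonal blocks. Hence
\begin{equation}\label{peirce}
\sum_j\dim\mathcal S_{jj}\leq g,\qquad\sum_{j<l}\dim\mathcal S_{jl}\geq\dim(H_x/H_0)=\frac12\sum_{j<l}(d_j+d_l).
\end{equation}
So $\mathcal S_{jj}=\R E_j$ with at most one exception. In the exceptional case $E_j=E'+E''$ for two primitive idempotents, and $\mathcal S_{jj}=\R E'\oplus\R E''$.

A nonzero element of the Peirce space joining two of these primitive idempotents has its square in their span. It is therefore a multiple of an isometry between their ranges. Evaluating on a fixed vector gives $\dim\mathcal S_{jl}\leq\min(d_j,d_l)$ when $E_j,E_l$ are primitive. In the exceptional case no $E_l$ is joined to both $E'$ and $E''$, since the Jordan product of two such elements would join $E'$ to $E''$. In that case $\dim\mathcal S_{jl}\leq\min(d_j-1,d_l)$.

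Comparison with \eqref{peirce} excludes the exceptional case. It also shows that all $d_j$ and all $\dim\mathcal S_{jl}$, $j<l$, equal one number $d$. Hence $\mathcal S$ is a simple Euclidean Jordan algebra of rank $g-1\geq3$ with Peirce constant $d$. By the Jordan-von Neumann-Wigner classification (see \cite[Chapter V]{FK}), either $d\in\{1,2,4\}$ or $\mathcal S$ is the algebra of $3\times3$ octonionic Hermitian matrices. By Albert's theorem \cite{Albert}, the latter is not a Jordan algebra of operators.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albert} A. A. Albert, \emph{On a certain algebra of quantum mechanics}, Ann. of Math. \textbf{35} (1934), 65--73.

\bibitem{BCH} M. Bordemann, J. Choe and J. Hoppe, \emph{The minimality of determinantal varieties}, arXiv:2003.00233.

\bibitem{Cecil} T. E. Cecil, \emph{Lie Sphere Geometry}, 2nd edn., Springer, New York, 2008.

\bibitem{CCJ} T. E. Cecil, Q. S. Chi and G. R. Jensen, \emph{Dupin hypersurfaces with four principal curvatures II}, Geom. Dedicata \textbf{128} (2007), 55--95.

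\bibitem{CCJa} T. E. Cecil, Q. S. Chi and G. R. Jensen, \emph{On Kuiper's conjecture}, arXiv:math/0512089.

\bibitem{CJ} T. E. Cecil and G. R. Jensen, \emph{Dupin hypersurfaces with three principal curvatures}, Invent. Math. \textbf{132} (1998), 121--178.

\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, New York, 2015.

\bibitem{DFT} M. Dajczer, L. A. Florit and R. Tojeiro, \emph{Reducibility of Dupin submanifolds}, Illinois J. Math. \textbf{49} (2005), 759--791.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford Univ. Press, 1994.

\bibitem{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502.

\bibitem{GZ} J. Q. Ge and Y. Zhou, \emph{Austere matrices, austere submanifolds and Dupin hypersurfaces}, arXiv:2302.06105.

\bibitem{GZ24} J. Q. Ge and Y. Zhou, \emph{Recent progress on austere submanifolds}, arXiv:2412.09339.

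\bibitem{GH} K. Grove and S. Halperin, \emph{Dupin hypersurfaces, group actions and the double mapping cylinder}, J. Differential Geom. \textbf{26} (1987), 429--459.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{IST} O. Ikawa, T. Sakai and H. Tasaki, \emph{Weakly reflective submanifolds and austere submanifolds}, J. Math. Soc. Japan \textbf{61} (2009), 437--481.

\bibitem{Koz} K. Kozhasov, \emph{On minimality of determinantal varieties}, arXiv:2003.01049.

\bibitem{Kuiper} N. H. Kuiper, \emph{Minimal total absolute curvature for immersions}, Invent. Math. \textbf{10} (1970), 209--238.

\bibitem{MO} R. Miyaoka and T. Ozawa, \emph{Construction of taut embeddings and Cecil-Ryan conjecture}, Geometry of Manifolds, Academic Press, 1989, 181--189.

\bibitem{Pi85} U. Pinkall, \emph{Dupin hypersurfaces}, Math. Ann. \textbf{270} (1985), 427--440.

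\bibitem{Pi86} U. Pinkall, \emph{Curvature properties of taut submanifolds}, Geom. Dedicata \textbf{20} (1986), 79--83.

\bibitem{Rad} M. Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014), 1660--1682.

\bibitem{Stolz} S. Stolz, \emph{Multiplicities of Dupin hypersurfaces}, Invent. Math. \textbf{138} (1999), 253--279.

\bibitem{Th83} G. Thorbergsson, \emph{Dupin hypersurfaces}, Bull. London Math. Soc. \textbf{15} (1983), 493--498.

\bibitem{Th00} G. Thorbergsson, \emph{A survey on isoparametric hypersurfaces and their generalizations}, Handbook of Differential Geometry, Vol. I, North-Holland, Amsterdam, 2000, 963--995.

\end{thebibliography}
\end{document}
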